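# A Henkin proof of Hanson's characterization of the comb tree property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that a theory does not have the comb tree property if and only if it satisfies Kim's lemma for bi-invariant types, and that this is equivalent to Kim's lemma for heir-coheirs. We give a short, self-contained proof for languages of any cardinality. Hanson's forcing construction for countable languages and his transfinite construction for uncountable languages are both replaced by one Henkin construction on the ordinary binary tree.

## 1. Introduction

### Definitions

Let $T$ be a complete $L$-theory with monster model $\mathbb M$, and let $|T|=|L|+\aleph_0$. Variables and parameters may be finite tuples.

Let $p(y)$ be a global $A$-invariant type. A *Morley sequence* of $p$ over $A$ is a sequence with $e_i\models p|Ae_{<i}$. It is indiscernible, and its type over $A$ depends only on $p$ and its length. A formula $\varphi(x,y)$ *divides along* $p$ if $\{\varphi(x,e_i):i<\omega\}$ is inconsistent. This family is then $k$-inconsistent for some $k$, and we say that $\varphi$ *$k$-divides along* $p$. The formula $\varphi(x,b)$ *Kim-divides over* $A$ if $\varphi$ divides along some global $A$-invariant extension of $\operatorname{tp}(b/A)$.

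A global type $p(y)$ is:

- *$A$-bi-invariant* if it is $A$-invariant and, whenever $e\models p|Ac$, the type $\operatorname{tp}(c/Ae)$ has a global $A$-invariant extension;
- a *coheir* over a model $M$ if it is finitely satisfiable in $M$;
- an *heir* over $M$ if, whenever $\psi(y,z)\in L(M)$ and $\psi(y,d)\in p$, there is $c\in M$ with $\psi(y,c)\in p$;
- an *heir-coheir* over $M$ if it is both an heir and a coheir.

For nodes of $2^{<\omega}$, write $\tau\unrhd\sigma$ if $\tau$ extends $\sigma$, and let $[\sigma]=\{\tau:\tau\unrhd\sigma\}$ be the *cone* above $\sigma$. A *right-comb* is an antichain $X$ such that $|X\cap[\sigma0]|\le1$ whenever $X$ meets $[\sigma1]$. A *witness* for $(\varphi,k)$ is a family $(b_\sigma)_{\sigma\in2^{<\omega}}$ such that $\{\varphi(x,b_\sigma):\sigma\in X\}$ is

- inconsistent whenever $X$ is a chain of $k$ nodes, and
- consistent whenever $X$ is a right-comb.

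The theory $T$ has the *comb tree property* (CTP) if some $(\varphi,k)$ has a witness. Allowing parameters in $\varphi$ makes no difference, since they can be appended to every $b_\sigma$.

**Theorem** (Hanson [2, Theorem 1.8]). *The following are equivalent.*

1. *$T$ does not have CTP.*
2. *For every set $A$, if $\varphi(x,b)$ Kim-divides over $A$, then $\varphi$ divides along every $A$-bi-invariant extension of $\operatorname{tp}(b/A)$.*
3. *For every model $M$, if $\varphi$ divides along some $M$-coheir extending $\operatorname{tp}(b/M)$, then it divides along every $M$-heir-coheir extending $\operatorname{tp}(b/M)$.*

### Previous work

CTP was introduced by Mutchnik [5] under the name $\omega$-DCTP$_2$. Condition (2) is a variant of the New Kim's Lemma of Kruckman and Ramsey [4].

The difficult implication is (3)⇒(1), which requires building an heir-coheir from a witness. For countable $L$, Hanson [2, Proposition 1.5] simultaneously builds a chain of models, a generic branch and a descending sequence of somewhere dense sets. Each formula treated costs a step up the tree. For uncountable $L$, he therefore runs a recursion of length $|L|$ through nonstandard trees [2, Proposition 3.1(1)]. It adds two predicates to the language at each stage and must preserve density conditions at limits.

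I know of no other proof. The sequel [3] quotes these propositions and proves an analogue for "weaves". Ahn and Kim [1] give a different criterion for CTP, in terms of indiscernible trees, which does not involve heirs.

### What is new

The contribution is Lemma 2 and the resulting proof of (3)⇒(1). We fix the branch $111\ldots$ in advance and choose the *parameters* $b_\sigma$ generically. Compactness then lets us treat any number of formulas in a single step up the tree. There is no distinction between countable and uncountable languages, no enumeration of formulas, no nonstandard tree and no density condition to maintain. Indiscernible trees are not used either. As in [2], the proof preserves $\varphi$ and $k$ and gives a model of size at most $|T|$.

The idea of using one ultrafilter along a branch and another beside it is Hanson's. Lemma 1 is a standard pigeonhole argument, which appears for somewhere dense sets as [2, Lemmas 1.3 and 1.4]. The short proofs of (1)⇒(2)⇒(3) follow [2] and are included in full. No result from the references is assumed.

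## 2. Copies of the binary tree

A finite set of nodes is a right-comb exactly when it can be listed as $\tau_0,\dots,\tau_{\ell-1}$ so that

$$\text{for each } i<\ell-1 \text{ there is }\sigma\text{ with }\tau_i\unrhd\sigma0\text{ and }\tau_j\unrhd\sigma1\text{ for all }j>i.\tag{C}$$

Indeed, let $X$ have at least two nodes, with longest common initial segment $\sigma$. Then $X$ is a right-comb exactly when it consists of one node in $[\sigma0]$ and a right-comb in $[\sigma1]$. Now use induction on $|X|$.

Call $f:2^{<\omega}\to2^{<\omega}$ an *embedding* if $f(\sigma i)\unrhd f(\sigma)i$ for all $\sigma$ and all $i\in\{0,1\}$. Equivalently, $\tau\unrhd\sigma i$ implies $f(\tau)\unrhd f(\sigma)i$. Embeddings are injective, are closed under composition, and preserve chains and condition (C). Since subsets of right-combs are right-combs, only finite right-combs matter in the definition of a witness. So, for fixed $(\varphi,k)$:

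**(W1)** Being a witness is expressed by a set of first-order conditions on the $b_\sigma$.

**(W2)** If $(b_\sigma)$ is a witness and $f$ is an embedding, then $(b_{f(\sigma)})$ is a witness.

Call a set of nodes *large* if it contains the range of an embedding. Every cone is large, and no chain is large.

**Lemma 1.** *If $X_0\supseteq X_1\supseteq\cdots$ are large, then some ultrafilter on $2^{<\omega}$ contains every $X_n$ and has only large members.*

*Proof.* We first show that if $X\cup Y$ is large, then $X$ or $Y$ is large. Pulling back along an embedding, we may assume $X\cup Y=2^{<\omega}$. If $Y$ contains a cone, it is large. Otherwise every node has an extension in $X$. We can then choose $f(\varnothing)\in X$ and, recursively, $f(\sigma i)\in X$ extending $f(\sigma)i$. So $X$ is large.

Hence the sets $X_n\setminus Z$, with $n<\omega$ and $Z$ not large, have the finite intersection property. Any ultrafilter containing them works. ∎

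## 3. The Henkin construction

Let $K_n=[1^n]$. These cones decrease and have empty intersection.

**Lemma 2.** *Suppose $\varphi\in L$ and $(\varphi,k)$ has a witness. Then there are $M\prec\mathbb M$ of size at most $|T|$ and a witness $(b_\sigma)$ in $M$ with the following property. For every $\psi(y,z)\in L(M)$ there are $n<\omega$ and $c\in M$ such that*

$(*)$ *if $\{\sigma\in K_n:\ \models\psi(b_\sigma,d)\}$ is large for some $d\in\mathbb M$, then $\models\psi(b_\sigma,c)$ for all $\sigma\in K_n$.*

*Proof.* Take tuples of new constants $\dot b_\sigma$ for $\sigma\in2^{<\omega}$. Let $L_0=L$. Obtain $L_{n+1}$ from $L_n$ by adding the $\dot b_\sigma$ with $\sigma\in K_n\setminus K_{n+1}$, and a fresh tuple of constants $\dot c_{n,\psi}$ for each $L_n$-formula $\psi(y,z)$. The tuple $z$ may be empty. Thus $L_n$ contains $\dot b_\sigma$ exactly when $\sigma\notin K_n$, and every new constant lies in some $L_n$.

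The *requests of level $n$* are the sets of sentences

$$R_{n,\psi}=\{\psi(\dot b_\sigma,\dot c_{n,\psi}):\sigma\in K_n\},\qquad\psi(y,z)\in L_n.$$

Using (W1), let $\Gamma_0$ be the consistent theory $T+{}$"$(\dot b_\sigma)$ is a witness". Obtain $\Gamma_{n+1}$ from $\Gamma_n$ by adding a maximal family of level-$n$ requests whose union is consistent with $\Gamma_n$. Such a family exists by compactness and Zorn's lemma. Call its members *granted*.

Interpret the new constants in $\mathbb M$ so that $\bigcup_n\Gamma_n$ holds. Write $b_\sigma$ and $c_{n,\psi}$ for their values, and let $M$ be the set of all coordinates of these values. Then $|M|\le|T|$, and $(b_\sigma)$ is a witness.

Any $\psi(y,z)\in L(M)$ can be regarded as an $L_n$-formula for some $n$. We prove $(*)$ for this $n$ and $c=c_{n,\psi}$. Suppose that $f$ is an embedding with range in $\{\sigma\in K_n:\ \models\psi(b_\sigma,d)\}$. It suffices to show that $R_{n,\psi}$ was granted. Graft $f$ onto the node $1^n$ by setting

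$$g(\sigma)=\sigma\quad(\sigma\notin K_n),\qquad g(1^n\tau)=f(\tau).$$

Since $f$ takes values in $K_n$, the map $g$ is an embedding, and $g(K_m)\subseteq K_m$ for all $m\le n$.

Reinterpret each $\dot b_\sigma$ as $b_{g(\sigma)}$ and $\dot c_{n,\psi}$ as $d$, leaving all other constants alone. *No symbol of $L_n$ changes its value.* In the new interpretation:

- $\Gamma_0$ holds, by (W2).
- $R_{n,\psi}$ holds, by the choice of $f$.
- Every granted request $R_{m,\chi}$ with $m\le n$ and $(m,\chi)\ne(n,\psi)$ still holds. Indeed, $\chi$ is an $L_n$-formula, $\dot c_{m,\chi}$ is unchanged, and $g(K_m)\subseteq K_m$.

So $\Gamma_{n+1}\cup R_{n,\psi}$ is consistent. By maximality $R_{n,\psi}$ was granted, which proves $(*)$.

Finally, when $y$ does not occur in $\psi$, $(*)$ says that an $L(M)$-formula with a solution in $\mathbb M$ has one in $M$. Hence $M\prec\mathbb M$ by the Tarski–Vaught test. ∎

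## 4. Proof of the theorem

### (3)⇒(1)

Suppose $(\varphi,k)$ has a witness, with $\varphi\in L$. Take $M$ and $(b_\sigma)$ from Lemma 2, and let $S=\{1^n:n<\omega\}$.

By Lemma 1, choose an ultrafilter $\mathcal U$ that contains every $K_n$ and has only large members. In particular $S\notin\mathcal U$. Choose also an ultrafilter $\mathcal V$ that contains every $K_n\cap S$. Define global types

$$p=\{\theta(y):\{\sigma:\ \models\theta(b_\sigma)\}\in\mathcal U\},\qquad q=\{\theta(y):\{\sigma:\ \models\theta(b_\sigma)\}\in\mathcal V\}.$$

Both are coheirs over $M$.

**Step 1: $p$ is an heir over $M$, and $p|M=q|M$.** Suppose $\psi(y,z)\in L(M)$ and $\psi(y,d)\in p$. Take $n$ and $c$ as in Lemma 2. The set $\{\sigma\in K_n:\ \models\psi(b_\sigma,d)\}$ belongs to $\mathcal U$, so it is large. By $(*)$, $\psi(b_\sigma,c)$ holds throughout $K_n$, so $\psi(y,c)$ belongs to both $p$ and $q$. Thus $p$ is an heir. Taking $z$ empty gives $p|M=q|M$.

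**Step 2: $\varphi$ $k$-divides along $q$ and does not divide along $p$.** Let $(e_i)$ be a Morley sequence of $p$ or $q$ over $M$. Suppose $\models\theta(e_{\ell-1},\dots,e_0)$, where $\theta\in L$. We can replace $e_{\ell-1}$ by $b_{\tau_0}$, keeping $\theta$ true, for almost all $\tau_0$ in the sense of the relevant ultrafilter. Fix such a $\tau_0$. Since $b_{\tau_0}\in M$, we can next replace $e_{\ell-2}$ by $b_{\tau_1}$ for almost all $\tau_1$. Continuing, we obtain

$$\models\theta(b_{\tau_0},\dots,b_{\tau_{\ell-1}}).$$

For $q$, we can choose the $\tau_i$ to be distinct nodes of the chain $S$. So $\theta$ cannot be $\exists x\bigwedge_{i<k}\varphi(x,y_i)$. Hence $\varphi$ $k$-divides along $q$.

For $p$, every $K_n\setminus S=\bigcup_{m\ge n}[1^m0]$ belongs to $\mathcal U$. We can therefore choose $\tau_i\unrhd1^{n_i}0$ with $n_0<n_1<\cdots$. These nodes form a right-comb by (C). So $\theta$ cannot be $\neg\exists x\bigwedge_{i<\ell}\varphi(x,y_i)$, for any $\ell$. Hence $\varphi$ does not divide along $p$.

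Thus (3) fails for any $b\models p|M$.

### (1)⇒(2)

Suppose (2) fails. Then there are an $A$-bi-invariant type $p$ and an $A$-invariant type $q$ with $p|A=q|A$, such that $\varphi$ $k$-divides along $q$ for some $k$ but does not divide along $p$. For each $n$ we build a family $(b_\sigma)_{\sigma\in2^{\le n}}$ of realizations of $p|A$ such that

- (a) $b_\sigma$ realizes $q$ over $A\cup\{b_\eta:\eta\rhd\sigma\}$;
- (b) if $\tau\unrhd\sigma0$, then $b_\tau$ realizes $p$ over $A\cup\{b_\eta:\eta\unrhd\sigma1\}$.

For $n=0$, take any realization of $p|A$. Given such a family $B$ for $n$, take $e\models p|AB$. By bi-invariance, $\operatorname{tp}(B/Ae)$ has a global $A$-invariant extension $r$. Let $B'\models r|AB$.

Every entry $b$ of $B$ satisfies $b\equiv_Ae$. Invariance of $r$ gives $B'b\equiv_ABe$, and invariance of $p$ then gives $b\models p|AB'$. Also $B'\equiv_AB$, so $B'$ satisfies (a) and (b). Place $B$ in the cone $[0]$, place $B'$ in the cone $[1]$, and put a realization of $q|ABB'$ at the root. This is the required family for $n+1$.

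By (a), each chain, read towards the root, indexes a Morley sequence of $q$. By (b), each right-comb, read in the reverse of the order in (C), indexes a Morley sequence of $p$. So the instances of $\varphi$ are $k$-inconsistent on chains and consistent on right-combs. By (W1) and compactness, $(\varphi,k)$ has a witness.

### (2)⇒(3)

Coheirs are invariant, so it suffices to show that an $M$-heir-coheir $p$ is $M$-bi-invariant. Let $e\models p|Mc$, and suppose $\models\psi(e,c)$ with $\psi\in L(M)$. As $p$ is an heir, $\psi(y,c')\in p$ for some $c'\in M$, and so $\models\psi(e,c')$. Thus $\operatorname{tp}(c/Me)$ is finitely satisfiable in $M$. It extends to a global $M$-coheir, which is $M$-invariant. ∎
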